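\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hK}{\widehat K}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\comp}{\operatorname{comp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title[Adaptive approximation of the Brownian convex hull]{An asymptotically optimal adaptive method for the convex hull of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

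\begin{abstract}
It is known that the minimum of a scalar Brownian motion can be approximated faster than at any polynomial rate if the path is evaluated at sequentially chosen times. In dimension $d\geq 2$ the minima in all directions together describe the convex hull of the path. No method based on evaluations at fixed times approximates this hull with a rate better than $1/2$, and the power of adaptive methods has been unknown. We determine the complexity of this problem in every dimension, including the constant. The minimal average number of evaluations needed for an $L_p$-error $\eps$ in the Hausdorff distance is
\[
(p+o(1))\cdot \frac{(2\log(1/\eps))^{d+1}}{(d+1)!},\qquad \eps\to 0.
\]
The upper bound is attained by an explicit method and the lower bound holds for all adaptive randomized methods. Both rest on the exact asymptotics of the mean time that a Brownian motion spends near the boundary of its own convex hull.
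\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\N$, let $W=(W_t)_{t\in[0,1]}$ be a $d$-dimensional standard Brownian motion and let
\[
K=\conv\{W_t\colon t\in[0,1]\}
\]
be the convex hull of its path. We study $L_p$-approximation of $K$ with respect to the Hausdorff distance $d_H$ by methods that evaluate $W$ at finitely many times. The times and their number may be chosen adaptively, i.e.\ depending on the values seen before.

The Brownian convex hull is a classical object, see~\cite{MCR10} for a survey and for applications. Its mean volume and mean surface area are known~\cite{Eld14}. Other characteristics, such as the mean diameter or the mean inradius, are studied by means of bounds and simulation, see e.g.~\cite{CPS23, MPS26}. In simulations $K$ is usually replaced by the convex hull of the values of $W$ on an equidistant grid.

The complexity of the problem has been studied for $d=1$, where it amounts to approximating the minimum and the maximum of $W$. By~\cite{Rit90}, the best error for the minimum based on $n$ evaluations at fixed times is of order $n^{-1/2}$. In~\cite{CHH17} an adaptive method has been constructed whose $L_p$-error decays faster than every power of $1/n$. In~\cite{GVM18} it has been shown that $O(\log^2(1/\eps))$ evaluations on average suffice for accuracy $\eps$ with probability $1-\eps$. A lower bound of order $\log(1/\eps)\cdot\log\log(1/\eps)$ for adaptive methods with a fixed number of evaluations has been obtained in~\cite{Cal07}.

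For $d\geq 2$ one has to minimize $\langle W,u\rangle$ for all unit vectors $u$ at once. The result of~\cite{Rit90}, applied to one coordinate, excludes a rate better than $1/2$ for fixed times. Running a scalar adaptive method for each direction in a fine net of the sphere gives only a polynomial cost bound in $1/\eps$. This leaves the question whether adaptive methods can approximate $K$ at polylogarithmic cost, and what the minimal cost is. We are not aware of an earlier answer for any $d\geq 2$.

We answer both parts of this question. For $p\in[1,\infty)$ let $\comp_p(\eps)$ be the infimum of the average number of evaluations over all adaptive methods $\hK$ with $\EE[d_H(K,\hK)^p]^{1/p}\leq\eps$. We prove that
\begin{equation}\label{main}
\lim_{\eps\to0}\frac{\comp_p(\eps)}{\log^{d+1}(1/\eps)}=\frac{p\cdot 2^{d+1}}{(d+1)!},
\end{equation}
see Theorem~\ref{Thm2}. Equivalently, the minimal $L_p$-error with $n$ evaluations on average is
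\[
\exp\Bigl(-\bigl(\tfrac12+o(1)\bigr)\cdot\bigl((d+1)!\cdot n/p\bigr)^{1/(d+1)}\Bigr).
\]
In the plane the complexity is thus asymptotically $\frac{4p}{3}\log^3(1/\eps)$. The upper bound carries over to every functional of $K$ that is Lipschitz continuous with respect to $d_H$, e.g.\ to the diameter, the mean width and the circumradius.

The main step towards \eqref{main} is Theorem~\ref{Thm1}. It states that the mean time spent by $W$ within distance $r$ of $\partial K$ is asymptotically
\[
\frac{2^{d+1}}{(d-1)!}\cdot r^2\cdot\log^{d-1}(1/r).
\]
We derive this from two theorems of Kabluchko, Vysotsky and Zaporozhets~\cite{KVZ17a,KVZ17b} on convex hulls of random walks. We then show that a step size of about $2r^2/(p\log(r/\eps))$ is both sufficient and necessary when the path is at distance $r$ from $\partial K$.

Our method finds a candidate for $K$ by a cheap bisection procedure and verifies it in one further round of evaluations. Bisecting the intervals on which the path may still exceed the current record is the principle behind the scalar methods in~\cite{CHH17,GVM18}. Step sizes of the form ``squared distance to a critical set, divided by a logarithmic factor'', together with a cost analysis by occupation times, have been used for SDEs with discontinuous drift in~\cite{NSS19,Yar22}. In those papers the critical set is fixed. Here it is $\partial K$, which is unknown and depends on the whole path.

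We add two comments on the scope of \eqref{main}. First, only evaluations of $W$ are counted, not arithmetic operations. Second, \eqref{main} concerns the average number of evaluations. For a deterministic budget $n$ we obtain the error bound $\exp(-c\cdot n^{1/(2d+2)})$, see Corollary~\ref{Cor}, and we do not claim that this exponent is optimal.

The article is organized as follows. Section~\ref{Not} fixes the notation. Section~\ref{Occ} contains the occupation time estimates, see Theorem~\ref{Thm1}. In Section~\ref{Meth} we construct the method and deduce \eqref{main}. Theorem~\ref{Thm1} is proven in Section~\ref{Proofs}.

\section{Notation}\label{Not}

We write $\Sp$ for the unit sphere in $\R^d$ and $\cK$ for the set of non-empty compact convex subsets of $\R^d$. The support function of $C\in\cK$ is $s_C(u)=\max_{x\in C}\langle x,u\rangle$, so that $d_H(C,C')=\max_{u\in\Sp}|s_C(u)-s_{C'}(u)|$. The depth of $x\in\R^d$ in $C$ is
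\[
D(x,C)=\min_{u\in\Sp}\bigl(s_C(u)-\langle x,u\rangle\bigr).
\]
If $x\in C$ then $D(x,C)=\dist(x,\partial C)$, and the closed ball with this radius around $x$ lies in $C$. If $x\notin C$ then $D(x,C)<0$. The depth is increasing in $C$ and satisfies
\begin{equation}\label{lip}
|D(x,C)-D(x',C')|\leq |x-x'|+d_H(C,C').
\end{equation}

For an interval $I\subseteq[0,1]$ we denote its length by $|I|$ and put $\osc_I=\sup_{s,t\in I}|W_t-W_s|$. For $r>0$ we put
\[
\ell(r)=1+\log^+(1/r).
\]
The letter $c$ stands for positive constants that may change from line to line. In Sections~\ref{Occ} and~\ref{Proofs} they depend only on $d$. In Section~\ref{Meth} they may also depend on $p$ and $\delta$.

\section{The occupation time near the boundary of the convex hull}\label{Occ}

For $t\in[0,1]$ and $r>0$ put
\[
D_t=D(W_t,K),\qquad M(r)=\int_0^1 1_{\{D_t\leq r\}}\,dt,\qquad m(r)=\EE[M(r)],
\]
and let
\[
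A_d=\frac{2^{d+1}}{(d-1)!}.
\]

\begin{theorem}\label{Thm1}
We have
\begin{equation}\label{asy}
\lim_{r\to0}\frac{m(r)}{r^2\cdot\log^{d-1}(1/r)}=A_d.
\end{equation}
Moreover, there exists $c\in(0,\infty)$ such that for all $q\in\N$ and all $r>0$,
\begin{equation}\label{mom}
\EE\bigl[M(r)^q\bigr]^{1/q}\leq c\cdot q\cdot r^2\cdot\ell(r)^{2d-1}.
\end{equation}
\end{theorem}

We prove Theorem~\ref{Thm1} in Section~\ref{Proofs}. Since $M\leq 1$, it follows from \eqref{asy} that
\begin{equation}\label{mom1}
m(r)\leq c\cdot r^2\cdot \ell(r)^{d-1},\qquad r>0.
\end{equation}

\section{An asymptotically optimal adaptive method for the convex hull}\label{Meth}

An adaptive method consists of the following objects.
\begin{itemize}
\item A random variable $\xi$ that is independent of $W$ and allows for randomization.
\item Random times $\tau_1,\tau_2,\ldots$ in $[0,1]$ such that $\tau_{k+1}$ is measurable with respect to $\cG_k=\sigma(\xi,W_{\tau_1},\ldots,W_{\tau_k})$ for all $k\in\N_0$.
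\item An $\N$-valued stopping time $\nu$ of $(\cG_k)_{k\in\N_0}$, the number of evaluations.
\item A $\cG_\nu$-measurable random element $\hK$ of $\cK$, the output.
\end{itemize}
Fix $p\in[1,\infty)$ and put
\[
\comp_p(\eps)=\inf\bigl\{\EE[\nu]\colon \EE[d_H(K,\hK)^p]^{1/p}\leq\eps\bigr\},
\]
where the infimum extends over all adaptive methods.

One additional evaluation does not affect our results, so we assume $\tau_1=1$. The intervals between neighbouring points of the set $\{0,\tau_1,\ldots,\tau_\nu\}$ are called the gaps of the method. There are at most $\nu$ gaps. We use the standard fact that, given $\cG_\nu$, the difference of $W$ and its piecewise linear interpolation consists of independent Brownian bridges on the gaps. For constant $\nu$ this follows by induction, and in general by conditioning on the events $\{\nu=k\}$.

The first lemma shows that a method with few evaluations is unlikely to produce a gap with an atypically large oscillation.

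\begin{lemma}\label{Losc}
For every integer $q\geq 2$ there exists $c_q\in(0,\infty)$ such that every adaptive method satisfies
\[
\EE\Bigl[\sum_{I\text{ gap}}\bigl(\osc_I/\sqrt{|I|}\bigr)^{2q}\Bigr]\leq c_q\cdot\EE[\nu].
\]
\end{lemma}

\begin{proof}
For $I=[s,t]$ put $a_I=(W_t-W_s)/\sqrt{|I|}$. Let $\Sigma_k$ be the sum of $|a_I|^{2q}$ over the gaps after $k$ evaluations. Suppose that $\tau_{k+1}$ divides a gap with $a_I=a$ in the ratio $\theta:(1-\theta)$. The two new gaps have the normalized increments
\[
a'=\sqrt\theta\, a+\sqrt{1-\theta}\,Z,\qquad a''=\sqrt{1-\theta}\,a-\sqrt\theta\, Z,
\]
where $Z$ is standard normal given $\cG_k$. There are constants $b_0,\ldots,b_q\geq0$ with $b_q=1$, depending only on $q$ and $d$, such that
\[
\EE\bigl[|a'|^{2q}\,\big|\,\cG_k\bigr]=\sum_{i=0}^q b_i\cdot\theta^i(1-\theta)^{q-i}\cdot|a|^{2i}.
\]
The same holds for $a''$ with $\theta$ and $1-\theta$ interchanged. Since $\theta^q+(1-\theta)^q\leq 1-2\theta(1-\theta)$,
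\[
\EE[\Sigma_{k+1}\,|\,\cG_k]-\Sigma_k\leq 2b_0+2\theta(1-\theta)\cdot\Bigl(\sum_{i=1}^{q-1}b_i|a|^{2i}-|a|^{2q}\Bigr).
\]
The right hand side is bounded from above uniformly in $a$ and $\theta$. Optional stopping and Fatou's lemma therefore bound $\EE[\Sigma_\nu]$ by a multiple of $\EE[\nu]$. Finally, $\osc_I\leq\sqrt{|I|}\cdot|a_I|+2\max|\beta_I|$, where $\beta_I$ is the bridge on $I$, and the conditional $2q$-th moment of $\max|\beta_I|/\sqrt{|I|}$ given $\cG_\nu$ is a finite constant.
\end{proof}

We turn to the construction of the method. Throughout, $\eps$ is sufficiently small and
\[
L=\log(1/\eps),\qquad J=\lceil 4L/\log 2\rceil,
\]
so that $\eps^4/2\leq 2^{-J}\leq\eps^4$.

The \emph{bisection procedure with parameter $\lambda\geq1$} evaluates $W_1$, puts $\cA_0=\{[0,1]\}$ and proceeds as follows for $j=0,\ldots,J$. Let $C_j$ be the convex hull of $0$ and of all values observed so far. An interval $I=[s,t]\in\cA_j$ is \emph{retired} if
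\[
D(W_s,C_j)>\lambda\sqrt{|I|}.
\]
If $j<J$ then $W$ is evaluated at the midpoints of all other intervals in $\cA_j$, and their halves form $\cA_{j+1}$. The output is $C_J$. Note that $C_j\subseteq K$ for all $j$.

\begin{lemma}\label{Lbis}
Let $0<\mu\leq\lambda$ and $j\in\{0,\ldots,J\}$. Assume that $\osc_I\leq\mu\sqrt{|I|}$ for all $I\in\cA_0\cup\dots\cup\cA_j$. Then $d_H(K,C_j)\leq\mu 2^{-j/2}$, and at most $2^j M(3\lambda2^{-j/2})$ intervals in $\cA_j$ are not retired.
\end{lemma}

\begin{proof}
The intervals in $\cA_j$ and those retired before level $j$ cover $[0,1]$. On the latter the path stays in $C_j$, and on the former it stays within distance $\mu2^{-j/2}$ of $C_j$. This gives the first claim. If $I\in\cA_j$ is not retired, then \eqref{lip} yields $D_t\leq(\lambda+2\mu)2^{-j/2}$ for all $t\in I$. This gives the second claim.
\end{proof}

As long as the assumption of Lemma~\ref{Lbis} holds, the number of evaluations requested by the procedure is thus at most
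\[
Y_\lambda=1+\sum_{j=0}^{J-1}2^j M(3\lambda2^{-j/2}).
\]
By \eqref{mom1} and \eqref{mom}, for all $\lambda\geq 1$ and all $q\in\N$,
\begin{equation}\label{Y}
\EE[Y_\lambda]\leq c\cdot\lambda^2L^d,\qquad \EE[Y_\lambda^q]^{1/q}\leq c\cdot q\cdot\lambda^2L^{2d}.
\end{equation}

Let $\delta\in(0,1/2)$ and put
\[
Q=L^{5d+5},\qquad \psi(x)=\frac{p\log^+(x/\eps)+\sqrt L}{x^2},\quad x>0.
\]
The method $\hK^{\eps,\delta}$ consists of three stages.
\begin{itemize}
\item[(1)] \emph{Search.} Run the bisection procedure with $\lambda=L^{1/4}$ and call its output $C$.
\item[(2)] \emph{Verification.} For every retired interval $I=[s,t]$ put
\[
x_I=(1-\delta)\cdot D(W_s,C),\qquad n_I=\Bigl\lceil\frac{|I|\cdot\psi(x_I)}{2(1-\delta)^2}\Bigr\rceil.
\]
Divide $I$ into $n_I$ equal parts and evaluate $W$ at the $n_I-1$ new points. If $D(W_v,C)\geq x_I$ for every retired $I$ and each of its $n_I+1$ grid points $v$, then accept $C$ as the output.
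\item[(3)] \emph{Restart.} If this test fails, run the bisection procedure afresh with $\lambda=L$ and return its output. Do the same at once if the next level of stage (1), or stage (2), would raise the number of evaluations above $Q$.
\end{itemize}
Let $\nu^{\eps,\delta}$ denote the total number of evaluations.

\begin{theorem}\label{Thm2}
Let $d\in\N$ and $p\in[1,\infty)$. For every $\delta\in(0,1/2)$ we have
\begin{equation}\label{err}
\lim_{\eps\to0}\,\eps^{-1}\cdot\EE\bigl[d_H(K,\hK^{\eps,\delta})^p\bigr]^{1/p}=0
\end{equation}
and
\begin{equation}\label{cost}
\limsup_{\eps\to0}\frac{\EE[\nu^{\eps,\delta}]}{\log^{d+1}(1/\eps)}\leq\frac{(1+\delta)^2}{(1-\delta)^4}\cdot\frac{p\cdot2^{d+1}}{(d+1)!}.
\end{equation}
Conversely,
\begin{equation}\label{low}
\liminf_{\eps\to0}\frac{\comp_p(\eps)}{\log^{d+1}(1/\eps)}\geq\frac{p\cdot2^{d+1}}{(d+1)!}.
\end{equation}
In particular, \eqref{main} holds.
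\end{theorem}

\begin{proof}
We will use the identity
\begin{equation}\label{beta}
A_d\int_0^L(L-u)\cdot u^{d-1}\,du=\frac{2^{d+1}}{(d+1)!}\cdot L^{d+1}.
\end{equation}

\emph{The restart.} Let $C^*$ and $\nu^*$ be the output and the number of evaluations of the bisection procedure with $\lambda=L$. Both are functions of $W$ alone. Outside an event of probability at most $c\,2^Je^{-L^2/c}$, every dyadic interval $I$ of length at least $2^{-J}$ satisfies $\osc_I\leq L\sqrt{|I|}$. In that case Lemma~\ref{Lbis} gives $d_H(K,C^*)\leq L\eps^2$ and $\nu^*\leq Y_L$. In any case $d_H(K,C^*)\leq\max|W|$ and $\nu^*\leq2^J$. Hence, by \eqref{Y},
\begin{equation}\label{restart}
\EE[d_H(K,C^*)^p]=o(\eps^p),\qquad \EE[(\nu^*)^2]^{1/2}\leq c\cdot L^{2d+2}.
\end{equation}

\emph{Proof of \eqref{err}.} Choose a finite set $V\subseteq\Sp$ with $\max_{v\in V}\langle z,v\rangle\geq(1-\delta)|z|$ for all $z\in\R^d$. A $d$-dimensional Brownian bridge $\beta$ on an interval of length $h$ then satisfies
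\begin{equation}\label{bridge}
\PP(\max|\beta|>y)\leq \#V\cdot\exp\bigl(-2(1-\delta)^2y^2/h\bigr),\qquad y>0.
\end{equation}

Condition on the data from stages (1) and (2), and assume that $C$ is accepted. There are at most $Q$ gaps, and $d_H(K,C)=\max_t\dist(W_t,C)$. Consider a gap inside a retired interval $I$ and write $x=x_I$. Its length $h$ satisfies $2(1-\delta)^2/h\geq\psi(x)$. The balls of radius $x$ around the values of $W$ at both endpoints lie in $C$. By convexity, $\dist(W_t,C)\leq(|\beta_t|-x)^+$ on the gap. Using \eqref{bridge} and $x^2\psi(x)\geq1$ we get
\begin{align*}
\EE\bigl[((\max|\beta|-x)^+)^p\bigr]&\leq c\int_0^\infty w^{p-1}e^{-\psi(x)(x+w)^2}\,dw\\
&\leq c\cdot x^pe^{-x^2\psi(x)}\leq c\cdot\eps^pe^{-\sqrt L}.
\end{align*}
Every other gap has length $2^{-J}$, and the values at its endpoints lie in $C$. It contributes at most $\EE[\max|\beta|^p]\leq c\,\eps^{2p}$. Therefore
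\[
\EE\bigl[d_H(K,C)^p\cdot1_{\{C\text{ accepted}\}}\bigr]\leq c\cdot Q\cdot\bigl(\eps^pe^{-\sqrt L}+\eps^{2p}\bigr)=o(\eps^p).
\]
Together with \eqref{restart} this proves \eqref{err}.

\emph{Proof of \eqref{cost}.} Put $\lambda=L^{1/4}$. Let $\Omega_0$ be the event that $\osc_I\leq L^{1/8}\sqrt{|I|}$ for all intervals $I$ generated in stage (1). The intervals in $\cA_j$ are gaps of the method that stops at level $j$ or at an earlier restart, and this method uses at most $Q$ evaluations. By Lemma~\ref{Losc},
\[
\PP(\Omega_0^c)\leq c_q\cdot(J+1)\cdot Q\cdot L^{-q/4}
\]
for every $q\geq2$. Thus $\PP(\Omega_0^c)$ tends to zero faster than every power of $1/L$.

On $\Omega_0$ stage (1) requests at most $Y_\lambda$ evaluations. Assume that it is completed, let $I=[s,t]$ be retired and put $y=D(W_s,C)$. Then $y>\lambda\sqrt{|I|}\geq\lambda2^{-J/2}$. By Lemma~\ref{Lbis} and \eqref{lip}, for all $v\in I$,
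\[
|D(W_v,C)-y|\leq L^{-1/8}y\leq\delta y,\qquad |D_v-y|\leq2L^{-1/8}y\leq\delta y.
\]
The first inequality shows that the test in stage (2) cannot fail on $\Omega_0$. The second one gives $\eps^3\leq x_I\leq D_v\leq\frac{1+\delta}{1-\delta}x_I$, and hence $\psi(x_I)\leq(\frac{1+\delta}{1-\delta})^2\psi(D_v)$. On $\Omega_0$ the number of evaluations requested in stage (2) is therefore at most
\[
Y'=\frac{(1+\delta)^2}{2(1-\delta)^4}\int_0^1\psi(D_t)\cdot1_{\{D_t\geq\eps^3\}}\,dt.
\]

Since $-\psi'(r)\leq2\psi(r)/r$ for $r\neq\eps$, we have $\psi(x)\leq\int_x^\infty2\psi(r)r^{-1}dr$. We apply Fubini's theorem, use $m\leq 1$ on $[1,\infty)$ and substitute $r=e^{-u}$ on $[\eps^3,1]$. By \eqref{asy} and \eqref{beta},
\begin{align*}
\frac{(1-\delta)^4}{(1+\delta)^2}\cdot\EE[Y']&\leq\int_{\eps^3}^\infty\frac{\psi(r)\,m(r)}{r}\,dr\\
&=\int_0^{3L}\bigl(p(L-u)^++\sqrt L\bigr)\cdot e^{2u}m(e^{-u})\,du+O(L)\\
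&=\Bigl(\frac{p\cdot2^{d+1}}{(d+1)!}+o(1)\Bigr)\cdot L^{d+1}.
\end{align*}
Moreover, $\EE[Y_\lambda]\leq c\,L^{d+1/2}$ by \eqref{Y}. On $\Omega_0$ a restart requires $Y_\lambda+Y'>Q$. By the Markov inequality the probability of a restart is thus at most $c\,L^{-4d-4}$. With \eqref{restart} we conclude that
\[
\EE[\nu^{\eps,\delta}]\leq\EE[Y_\lambda+Y']+Q\cdot\PP(\Omega_0^c)+c\cdot L^{-2d-2}\cdot\EE[(\nu^*)^2]^{1/2}\leq\EE[Y']+c\cdot L^{d+1/2},
\]
which proves \eqref{cost}.

\emph{Proof of \eqref{low}.} Let $\delta\in(0,1/2)$ and put $\eps_1=\eps^{1-\delta}$ and $\eps_2=\eps^{1-2\delta}$. Consider any adaptive method with $L_p$-error at most $\eps$. We may assume $\EE[\nu]\leq L^{d+2}$. Let $\Omega_1$ be the event that
\[
d_H(K,\hK)\leq\eps_1,\qquad\EE\bigl[d_H(K,\hK)^p\,\big|\,\cG_\nu\bigr]\leq\eps_1^p,
\]
and that $\osc_I\leq L^{1/4}\sqrt{|I|}$ for all gaps $I$. By the Markov inequality and Lemma~\ref{Losc}, $\PP(\Omega_1^c)$ tends to zero faster than every power of $1/L$, uniformly over these methods.

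Let $I=[s,s']$ be a gap of length $h$, and let $u\in\Sp$ attain the minimum in the definition of $D(W_s,\hK)$. If $\langle W,u\rangle$ reaches the level $y=s_{\hK}(u)+\sqrt h$ on $I$, then $d_H(K,\hK)\geq\sqrt h$. Given $\cG_\nu$ this happens with probability
\[
\exp\bigl(-2\,(y-\langle W_s,u\rangle)^+\cdot(y-\langle W_{s'},u\rangle)^+/h\bigr).
\]
Consequently, almost surely on $\Omega_1$,
\begin{equation}\label{key}
\eps_1^p\geq h^{p/2}\cdot\exp\Bigl(-\frac2h\bigl(D(W_s,\hK)^++\sqrt h+|W_{s'}-W_s|\bigr)^2\Bigr).
\end{equation}

We claim that on $\Omega_1$, for small $\eps$ and all $t\in I$ with $\eps_2<D_t\leq1$,
\begin{equation}\label{step}
\frac1h\geq(1-\delta)\cdot\frac p2\cdot\chi(D_t),\qquad\text{where }\chi(r)=\frac{\log(r/\eps_1)}{r^2}.
\end{equation}
Put $w=D_t/\sqrt h$ and note that $\delta L\leq\log(D_t/\eps_1)\leq L$. If $w\geq L$ then \eqref{step} is immediate. Otherwise $\sqrt h>D_t/L\geq\eps_1$. By \eqref{lip} we have $D(W_s,\hK)\leq D_t+\osc_I+\eps_1$, so \eqref{key} yields
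\[
2\bigl(w+4L^{1/4}\bigr)^2\geq p\log(\sqrt h/\eps_1)\geq p\cdot\bigl(\log(D_t/\eps_1)-\log L\bigr).
\]
For small $\eps$ this implies $2w^2\geq(1-\delta)\,p\log(D_t/\eps_1)$, which is \eqref{step}.

Integrating \eqref{step} over each gap and summing over the gaps we obtain on $\Omega_1$
\[
\nu\geq(1-\delta)\cdot\frac p2\cdot Y'',\qquad\text{where } Y''=\int_0^1\chi(D_t)\cdot1_{\{\eps_2<D_t\leq1\}}\,dt.
\]
Since $Y''\leq L\sum_{j=0}^J4^{j+1}M(2^{-j})$, the estimate \eqref{mom} gives $\EE[(Y'')^2]^{1/2}\leq c\,L^{2d+1}$. Hence $\EE[Y''1_{\Omega_1^c}]$ tends to zero. Integration by parts, \eqref{asy}, \eqref{mom1} and \eqref{beta} yield
\begin{align*}
\EE[Y'']&\geq\int_{\eps_2}^1\frac{2\log(r/\eps_1)-1}{r^3}\,m(r)\,dr-\chi(\eps_2)\,m(\eps_2)\\
&\geq2\int_0^{(1-2\delta)L}\bigl((1-2\delta)L-u\bigr)\cdot e^{2u}m(e^{-u})\,du-c\cdot L^d\\
&=\Bigl(2(1-2\delta)^{d+1}\cdot\frac{2^{d+1}}{(d+1)!}+o(1)\Bigr)\cdot L^{d+1}.
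\end{align*}
Letting first $\eps$ and then $\delta$ tend to zero we obtain \eqref{low}.
\end{proof}

The bisection procedure also provides an error bound for a deterministic budget.

\begin{cor}\label{Cor}
There exists $c\in(0,\infty)$ such that for all sufficiently large $n$ there is an adaptive method with $\nu\leq n$ and $L_p$-error at most $\exp(-c\cdot n^{1/(2d+2)})$.
\end{cor}

\begin{proof}
Take $\lambda=c_1\sqrt L$, with $c_1$ so large that $\osc_I\leq\lambda\sqrt{|I|}$ holds for all dyadic intervals of length at least $2^{-J}$ outside an event of probability at most $\eps^{4p}$. By \eqref{Y} with $q=\lceil4pL\rceil$ there exists $c_2$ such that $\PP(Y_\lambda>c_2L^{2d+2})\leq\eps^{4p}$. Stop the bisection procedure after at most $c_2L^{2d+2}$ evaluations and return the current hull. By Lemma~\ref{Lbis} and the Cauchy-Schwarz inequality, the $p$-th moment of the error is at most $(\lambda\eps^2)^p+c\,\eps^{2p}\leq\eps^p$. Now choose $\eps$ such that $c_2L^{2d+2}=n$.
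\end{proof}

\section{Proof of Theorem~\ref{Thm1}}\label{Proofs}

In this section $B$ and $B'$ are independent $d$-dimensional standard Brownian motions. For $s,t\geq0$ and $x,y\in\R$ we define the random compact set
\[
U(s,t;x,y)=\Bigl\{u\in\Sp\colon\max_{[0,s]}\langle B,u\rangle\leq x,\ \max_{[0,t]}\langle B',u\rangle\leq y\Bigr\}.
\]
Viewing $W$ backwards and forwards from time $t$ we see that
\begin{equation}\label{twosided}
\PP(D_t\leq r)=\PP\bigl(U(t,1-t;r,r)\neq\emptyset\bigr).
\end{equation}

We outline the proof of \eqref{asy}. The event that a given point of a Gaussian random walk with time step $h$ is a vertex of its convex hull has the same form as the event in \eqref{twosided}. The level $r$ is replaced by $0$, and the paths are monitored only at multiples of $h$. The mean number of vertices is known, so it suffices to find the ratio of the two probabilities, averaged over $t$. We show that the direction $u$ is determined, up to a small error, by the parts of the path that are far from $t$. The ratio can then be computed in dimension one, where it is asymptotically $2r^2/h$.

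Section~\ref{S1} recalls the results on random walks, and Section~\ref{S2} contains the proof of \eqref{mom}. In Section~\ref{S3} we localize the direction. The reduction to dimension one is carried out in Section~\ref{S4}, see Proposition~\ref{Pred}. The constant is computed in Section~\ref{S5}.

\subsection{Convex hulls of Gaussian random walks}\label{S1}

Let $S_0=0,S_1,S_2,\ldots$ be a random walk in $\R^d$ with standard normal increments. Let $v_d(n)$ be the mean number of vertices of $\conv(S_0,\ldots,S_n)$. The following lemma is the Gaussian case of results by Kabluchko, Vysotsky and Zaporozhets. Part (i) follows from the formula for the mean number of faces in~\cite{KVZ17b}, and part (ii) from the asymptotics of the non-absorption probability in~\cite{KVZ17a}. For $d=1$ both parts are classical.

\begin{lemma}\label{LKVZ}
For fixed $d\in\N$ and $n\to\infty$,
\begin{itemize}
\item[(i)] $v_d(n)=(2+o(1))\cdot\log^{d-1}(n)/(d-1)!$,
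\item[(ii)] $\PP(0\notin\conv(S_1,\ldots,S_n))=O(n^{-1/2}\log^{d-1}(n))$.
\end{itemize}
\end{lemma}

Almost surely any $d+1$ points of the walk are affinely independent. Hence, up to a null set, $S_i$ is a vertex if and only if there exists $u\in\Sp$ with $\langle S_j-S_i,u\rangle\leq0$ for all $j\in\{0,\ldots,n\}$.

For $r>0$ put
\[
\omega(r)=\PP\Bigl(\exists\,u\in\Sp\colon\max_{[0,1]}\langle B,u\rangle\leq r\Bigr).
\]

\begin{lemma}\label{Lone}
For all $n\in\N$ and all $r>0$,
\begin{itemize}
\item[(i)] $\PP(\exists\,u\in\Sp\colon\max_{j\leq n}\langle S_j,u\rangle\leq2)\leq c\cdot n^{-1/2}\cdot(1+\log n)^{d-1}$,
\item[(ii)] $\omega(r)\leq c\cdot r\cdot\ell(r)^{d-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be standard normal and independent of the walk. Then $(Z+S_0,\ldots,Z+S_n)$ has the law of $(S_1,\ldots,S_{n+1})$. Given a walk for which a direction $u$ as in (i) exists, we have $\langle Z,u\rangle<-2$ with a fixed positive probability. In that case $0\notin\conv(Z+S_0,\ldots,Z+S_n)$. Thus (i) follows from Lemma~\ref{LKVZ}(ii).

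Part (ii) is trivial for $r>1$. For $r\leq1$ apply (i) with $n=\lfloor r^{-2}\rfloor$ and $S_j=\sqrt n\,B_{j/n}$.
\end{proof}

\subsection{Moment estimates for the occupation time}\label{S2}

We prove \eqref{mom}. By scaling and Lemma~\ref{Lone}(ii) there exists $c_0\geq1$ such that, with $b=c_0\,r\,\ell(r)^{d-1}$,
\[
\PP\Bigl(\exists\,u\in\Sp\colon\max_{[0,s]}\langle B,u\rangle\leq r\Bigr)=\omega(r/\sqrt s)\leq\min(1,b/\sqrt s),\qquad s\in(0,1].
\]
Let $0<t_1<\dots<t_q<1$ and put $g_i=(t_{i+1}-t_i)/2$. Cut $[0,1]$ at the points $t_i$ and at the midpoints between them. This gives $2q$ intervals with independent increments. If $D_{t_i}\leq r$, then each of the two pieces of the path adjacent to $t_i$, seen from $W_{t_i}$, stays below $r$ in some direction. Hence
\[
\PP(D_{t_1}\leq r,\ldots,D_{t_q}\leq r)\leq\frac{b^2}{\sqrt{t_1(1-t_q)}}\cdot\prod_{i=1}^{q-1}\min(1,b^2/g_i).
\]
For fixed $g_1,\ldots,g_{q-1}$ the integral of $(t_1(1-t_q))^{-1/2}$ with respect to $t_1$ equals $\pi$. Since $b\geq r$, we have $2\int_0^{1/2}\min(1,b^2/g)\,dg\leq4b^2\ell(r)$. Therefore
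\[
\EE[M(r)^q]\leq q!\cdot\pi b^2\cdot\bigl(4b^2\ell(r)\bigr)^{q-1}\leq\bigl(4q\,b^2\ell(r)\bigr)^q,
\]
which is \eqref{mom}.

\subsection{Localization of the supporting directions}\label{S3}

The next lemma shows that the set of admissible directions is typically very small when it is not empty. We put $\diam\emptyset=0$.

\begin{lemma}\label{Ltwo}
Let $T\in[1/2,1]$ and write $U_t=U(t,T-t;r,r)$. Then
\begin{itemize}
\item[(i)] $\int_0^T\PP(U_t\neq\emptyset)\,dt\leq c\cdot r^2\cdot\ell(r)^{d-1}$ for all $r>0$,
\item[(ii)] $\int_0^T\PP(\diam U_t>\eta)\,dt\leq c\cdot\eta^{-1}\cdot r^2\cdot\ell(r)^{d-2}$ for all $r,\eta\in(0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to consider small $r$. Put $n=\lfloor Tr^{-2}\rfloor$ and $h=T/n\in[r^2,2r^2]$. Let $Z,Z'$ be standard normal vectors, independent of each other and of $B,B'$. Let $t\in[ih,(i+1)h)$ with $i\in\{0,\ldots,n-1\}$. The points
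\begin{equation}\label{walk}
\sqrt hZ+B_{ih},\ldots,\sqrt hZ+B_0,\ 0,\ \sqrt hZ'+B'_0,\ldots,\sqrt hZ'+B'_{(n-1-i)h}
\end{equation}
form a shifted and scaled Gaussian random walk with $n+1$ steps, in which the point $0$ has index $i+1$.

If $u\in U_t$ and $\langle Z,u\rangle,\langle Z',u\rangle<-1$, then $0$ is a vertex of the convex hull of \eqref{walk}. So $\PP(U_t\neq\emptyset)$ is at most a constant times the probability that $0$ is a vertex. Summing over $i$ bounds the integral in (i) by $c\,h\,v_d(n+1)$, and (i) follows from Lemma~\ref{LKVZ}(i).

For (ii) assume that $u_1,u_2\in U_t$ and $|u_1-u_2|>\eta$. We distinguish two cases by means of a constant $\theta\in(0,1)$, which is fixed in the first case.

\emph{Case 1: $|u_1+u_2|<\theta$.} One of $t$ and $T-t$ is at least $1/4$, say $t$. Then $|\langle B_s,u_1\rangle|\leq r+\theta|B_s|$ for $s\leq1/4$. Hence some $v$ in a fixed finite $\theta$-net of $\Sp$ satisfies
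\begin{equation}\label{wedge}
|\langle B_s,v\rangle|\leq r+2\theta|B_s|,\qquad s\in[0,1/4].
\end{equation}
Let $\sigma_j$ be the first time at which $|B|$ equals $r_j=2^jr/\theta$, $j\in\N_0$. If \eqref{wedge} holds and $\sigma_{j+1}\leq1/4$, then $|\langle B,v\rangle|\leq5\theta r_j$ on $[\sigma_j,\sigma_{j+1}]$. Thus $B_{\sigma_j+\cdot}-B_{\sigma_j}$ reaches the norm $r_j$ before its component in direction $v$ leaves $[-10\theta r_j,10\theta r_j]$. This last event is determined by time $\sigma_{j+1}$ and is independent of the path up to time $\sigma_j$. By scaling its probability depends only on $\theta$ and $d$, and it tends to zero with $\theta$. Fix $\theta$ such that this probability is at most $1/16$.

Outside an event of probability at most $c\exp(-r^{-1/2}/c)$, the norm $|B|$ reaches $r^{1/4}$ by time $1/4$. Then $\sigma_{j+1}\leq1/4$ for the first $\lfloor\log_2(\theta r^{-3/4})\rfloor$ indices $j$. So Case 1 has probability at most $c\,r^3$, which is at most $c\,r^2\ell(r)^{d-2}$.

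\emph{Case 2: $|u_1+u_2|\geq\theta$.} This requires $d\geq2$. The unit vector $w=(u_1+u_2)/|u_1+u_2|$ satisfies $\langle w,u_1\rangle=\langle w,u_2\rangle\geq\theta/2$. Given $B$ and $B'$, both $Z$ and $Z'$ lie in the open unit ball around $-4w/\theta$ with a fixed positive probability. Then all points in \eqref{walk} other than $0$ have negative scalar products with both $u_1$ and $u_2$.

We now use the classical relation between angles and random projections, cf.~\cite{SW08}. Let $H$ be an independent, uniformly distributed hyperplane through the origin. It separates $u_1$ from $u_2$ with probability at least $\eta/\pi$. In that case $H$ contains a non-zero convex combination of $u_1$ and $u_2$, and hence $0$ is a vertex of the convex hull of the orthogonal projection of \eqref{walk} onto $H$. This projection is a Gaussian random walk in dimension $d-1$. Summing over $i$ bounds the contribution of Case 2 by $c\,\eta^{-1}h\,v_{d-1}(n+1)$. Lemma~\ref{LKVZ}(i) completes the proof.
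\end{proof}

\subsection{Reduction to dimension one}\label{S4}

From now on $r$ tends to zero and $\ell=\ell(r)$. We call a quantity \emph{negligible} if it is $o(r^2\ell^{d-1})$. Put $\kappa=1/100$ and
\begin{gather*}
n=\lfloor r^{-2}\rfloor,\qquad h=1/n,\qquad k=\lceil\ell^{4/3}\rceil,\qquad a_0=kh,\qquad a=r^2\ell^{3/2},\\
\rho=r\ell^{3/5},\qquad R=2\ell^\kappa\sqrt a,\qquad\eta=\ell^{-7/8},\qquad\zeta=\eta R.
\end{gather*}
We have $r^2\leq h=(1+o(1))r^2$, and each of the numbers $\zeta,\,r,\,\rho,\,\sqrt{a_0},\,\sqrt a,\,R$ is of smaller order than the next one.

We consider three barriers $f_1,f_2,f_3\colon[0,\infty)\to\R\cup\{\infty\}$. The first one is $f_1=r$. The other two vanish on $\{h,2h,\ldots,kh\}$ and are infinite on the rest of $[0,a_0]$. On $(a_0,\infty)$ we put $f_2=0$ and $f_3=\rho$. For each of these barriers $f$ let
\[
\Phi(f)=\int_0^1\PP\bigl(\exists\,u\in\Sp\colon\langle B,u\rangle\leq f\text{ on }[0,t],\ \langle B',u\rangle\leq f\text{ on }[0,1-t]\bigr)\,dt.
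\]
Then
\begin{equation}\label{sandwich}
\Phi(f_1)=m(r),\qquad\Phi(f_2)\leq h\cdot v_d(n-1)\leq\Phi(f_3)+o(r^2).
\end{equation}
Indeed, the identity follows from \eqref{twosided}. For the inequalities let $t\in(ih,(i+1)h)$. The event for $f_2$ implies, up to a null set, that $0$ is a vertex of the convex hull of the walk
\[
B_{ih},\ldots,B_h,\ 0,\ B'_h,\ldots,B'_{(n-1-i)h},
\]
which has $n-1$ steps. Conversely, if $0$ is a vertex then the event for $f_3$ occurs, unless $B$ or $B'$ oscillates by more than $\rho$ on one of the grid intervals in $[0,1]$. The latter has probability at most $c\,n\exp(-\ell^{6/5}/c)=o(r^2)$.

Put
\[
G(x,y)=\int_0^{1-2a}\PP\bigl(U(t,1-2a-t;x,y)\neq\emptyset\bigr)\,dt,\qquad x,y\in\R.
\]
The function $G$ is increasing in both variables. By Lemma~\ref{Ltwo}(i), $G(x,x)\leq c\,x^2\ell^{d-1}$ for $x\geq r$. Let $\Xi=2\rho+|B_a|+|B'_a|$. Since $\EE[\Xi^4]^{1/2}\leq c\,a$, the Cauchy-Schwarz inequality shows that for events $F$,
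\begin{equation}\label{rare}
\PP(F)\leq c\cdot\exp(-\ell^{2\kappa}/c)\quad\Longrightarrow\quad\EE[G(\Xi,\Xi)\cdot1_F]\text{ is negligible}.
\end{equation}

Let $b$ and $b'$ be the first coordinates of $B$ and $B'$. For a barrier $f$ as above, possibly shifted by $\pm\zeta$, we define
\[
\Psi(f)=\EE\bigl[G\bigl(f(a)-b_a,\,f(a)-b'_a\bigr)\cdot1_{\{b\leq f\text{ and }b'\leq f\text{ on }[0,a]\}}\bigr].
\]

\begin{prop}\label{Pred}
For $f\in\{f_1,f_2,f_3\}$ we have, up to negligible terms,
\[
\Psi(f-\zeta)\leq\Phi(f)\leq\Psi(f+\zeta).
\]
\end{prop}

\begin{proof}
Let $E_t$ be the event in the definition of $\Phi(f)$. If $t\notin[a,1-a]$, then on $E_t$ the increments of the longer path after time $a_0$ stay below $\rho+|B_{a_0}|$, respectively $\rho+|B'_{a_0}|$, in some direction for a time of at least $1/2$. By Lemma~\ref{Lone}(ii) these $t$ contribute at most $c\,a\,(\rho+\sqrt{a_0})\,\ell^{d-1}$ to $\Phi(f)$, which is negligible.

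Let $t\in[a,1-a]$ and put $z=f(a)$. Let $\widetilde U_t(x,y)$ be the set $U(t-a,1-a-t;x,y)$ formed with the processes $B_{a+\cdot}-B_a$ and $B'_{a+\cdot}-B'_a$. Then $E_t$ occurs if and only if there exists $u\in\Sp$ such that
\[
u\in\widetilde U_t\bigl(z-\langle B_a,u\rangle,\,z-\langle B'_a,u\rangle\bigr)\quad\text{and}\quad\langle B,u\rangle,\langle B',u\rangle\leq f\text{ on }[0,a].
\]
Put $V_t=\widetilde U_t(R,R)$. Let $u_t$ be the lexicographically smallest point of $V_t$, or a fixed unit vector if $V_t=\emptyset$. Let $E_t^\pm$ be the event that
\[
\widetilde U_t\bigl(z\pm\zeta-\langle B_a,u_t\rangle,\,z\pm\zeta-\langle B'_a,u_t\rangle\bigr)\neq\emptyset\quad\text{and}\quad\langle B,u_t\rangle,\langle B',u_t\rangle\leq f\pm\zeta\text{ on }[0,a].
\]
The vector $u_t$ depends only on the increments after time $a$. Given these increments, the pair $(\langle B,u_t\rangle,\langle B',u_t\rangle)$ on $[0,a]$ has the law of $(b,b')$ by rotation invariance. Hence
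\begin{equation}\label{Epm}
\int_a^{1-a}\PP(E_t^\pm)\,dt=\Psi(f\pm\zeta).
\end{equation}

Let $F$ be the event that $|B|$ or $|B'|$ exceeds $R/2$ on $[0,a]$. Outside $F$ all sets $\widetilde U_t$ in the descriptions of $E_t$ and $E_t^\pm$ are contained in $V_t$. If in addition $\diam V_t\leq\eta$, then replacing $u\in V_t$ by $u_t$ changes $\langle B,u\rangle$ and $\langle B',u\rangle$ by at most $\zeta$ on $[0,a]$. Therefore
\begin{equation}\label{incl}
E_t^-\subseteq E_t\subseteq E_t^+\qquad\text{on }F^c\cap\{\diam V_t\leq\eta\}.
\end{equation}
By \eqref{Epm} and \eqref{incl} it remains to show that the parts of the three events on $F$ and on $\{\diam V_t>\eta\}$ are negligible after integration over $t$.

Each of the three events implies $\widetilde U_t(\Xi,\Xi)\neq\emptyset$. So the part on $F$ contributes at most $\EE[G(\Xi,\Xi)1_F]$, which is negligible by \eqref{rare}.

Each of the three events also implies that $B$ and $B'$ stay below $f+\zeta$ on $[0,a]$ in some direction. Let $\gamma$ be the probability that $B$ does so. We have $f+\zeta\leq2\sqrt h$ on $\{h,\ldots,kh\}$ and $f+\zeta\leq2\rho$ on $(a_0,a]$. We apply Lemma~\ref{Lone}(i) on $[0,a_0]$. If $|B_{a_0}|\leq\ell^\kappa\sqrt{a_0}$, then the increments after time $a_0$ have to stay below $2\ell^\kappa\sqrt{a_0}$ in some direction, and we apply Lemma~\ref{Lone}(ii) to them. For small $r$ this gives
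\[
\gamma\leq c\cdot\frac{(\log\ell)^{d-1}}{\sqrt k}\cdot\ell^\kappa\sqrt{\frac{a_0}a}\cdot(\log\ell)^{d-1}+c\cdot\exp(-\ell^{2\kappa}/c)\leq\ell^{2\kappa}\cdot\frac r{\sqrt a}.
\]
The two initial pieces and $V_t$ are independent, and $\ell(R)=(1+o(1))\ell$. By Lemma~\ref{Ltwo}(ii) the part on $\{\diam V_t>\eta\}$ thus contributes at most
\[
c\cdot\gamma^2\cdot\eta^{-1}R^2\ell^{d-2}\leq c\cdot r^2\ell^{d-1}\cdot\ell^{6\kappa-1/8}.
\]
This is negligible because $6\kappa<1/8$.
\end{proof}

\subsection{Computation of the constant}\label{S5}

Put $a_1=a-a_0$, let $\varphi$ be the density of the centered normal distribution with variance $a_1$, and let
\[
g=\frac4{a_1^2}\int_0^R\int_0^RG(x,y)\cdot x\varphi(x)\cdot y\varphi(y)\,dx\,dy.
\]
The number $g$ depends on $r$ but not on the barrier.

\begin{lemma}\label{Lconst}
Up to negligible terms,
\[
\Psi(f_1\pm\zeta)=(1+o(1))\cdot r^2g,\qquad\Psi(f_i\pm\zeta)=\bigl(\tfrac12+o(1)\bigr)\cdot r^2g,\quad i=2,3.
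\]
\end{lemma}

\begin{proof}
Let $f$ be one of the six shifted barriers and put
\[
X=(f(a)-b_{a_0})\cdot1_{\{b\leq f\text{ on }[0,a_0]\}}.
\]
Then $X\geq0$, since $f(a_0)\leq f(a)$. Define $X'$ in the same way from $b'$. The barrier is constant on $(a_0,a]$. By the Markov property and the reflection principle,
\begin{equation}\label{kernel}
\Psi(f)=\EE\Bigl[\int_0^\infty\int_0^\infty G(x,y)\cdot\Gamma(X,x)\cdot\Gamma(X',y)\,dx\,dy\Bigr],
\end{equation}
where
\[
\Gamma(w,x)=\varphi(x-w)-\varphi(x+w)=2\varphi(x)\cdot e^{-w^2/(2a_1)}\cdot\sinh(wx/a_1).
\]

Put $w_0=\ell^\kappa\sqrt{a_0}$ and restrict \eqref{kernel} to $X,X'\leq w_0$ and $x,y\leq R$. In the definition of $\Psi(f)$ this discards only paths with $\max(|b_{a_0}|,|b'_{a_0}|)>w_0/2$ or $\max(|b_a|,|b'_a|)>R/2$. The change is negligible by \eqref{rare}. Since $w_0\leq R$ and $w_0R/a_1\leq c\,\ell^{2\kappa-1/12}\to0$, we have
\[
\Gamma(w,x)=(1+o(1))\cdot2wx\varphi(x)/a_1
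\]
uniformly in $w\in[0,w_0]$ and $x\in[0,R]$. Hence, up to a negligible term,
\[
\Psi(f)=(1+o(1))\cdot\EE\bigl[X1_{\{X\leq w_0\}}\bigr]^2\cdot g.
\]
A Gaussian tail estimate gives $\EE[X1_{\{X>w_0\}}]=o(r)$, so it remains to compute $\EE[X]$.

For $f=f_1\pm\zeta$ optional stopping gives $\EE[X]=r\pm\zeta=(1+o(1))r$.

Let $f=f_i\pm\zeta$ with $i\in\{2,3\}$. Put $x=\pm\zeta/\sqrt h$, which tends to zero. Let $(S_j)$ be a scalar random walk with standard normal increments, and let $\sigma_x=\min\{j\geq1\colon S_j>x\}$. Then
\[
\frac{\EE[X]}{\sqrt h}=\EE\bigl[(x-S_k)1_{\{\sigma_x>k\}}\bigr]+\frac{f_i(a)}{\sqrt h}\cdot\PP(\sigma_x>k).
\]
By Lemma~\ref{Lone}(i) in dimension one, the second term is at most $c\,\ell^{3/5-2/3}$ and tends to zero. By optional stopping the first term equals
\[
x+\EE\bigl[(S_{\sigma_x}-x)1_{\{\sigma_x\leq k\}}\bigr].
\]
Almost surely $\sigma_x=\sigma_0\leq k$ for all sufficiently small $r$. The overshoots $S_{\sigma_x}-x$ with $|x|\leq1$ are bounded in $L_2$, because $\sup_{y\geq-1}\EE[(Z-y)^2\,|\,Z>y]<\infty$ for a standard normal $Z$. So the first term converges to the mean ladder height $\EE[S_{\sigma_0}]$. By Spitzer's formula, see~\cite[Section XVIII.5]{Fel71}, the mean ladder height of a symmetric random walk with continuous increment distribution and unit variance is $1/\sqrt2$. Thus $\EE[X]=(1+o(1))\,r/\sqrt2$, which completes the proof.
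\end{proof}

We can now prove \eqref{asy}. By Proposition~\ref{Pred} and Lemma~\ref{Lconst}, up to negligible terms,
\[
\Phi(f_1)=(1+o(1))\cdot r^2g,\qquad\Phi(f_i)=\bigl(\tfrac12+o(1)\bigr)\cdot r^2g,\quad i=2,3.
\]
The inequalities in \eqref{sandwich} and Lemma~\ref{LKVZ}(i) therefore give
\[
g=(2+o(1))\cdot v_d(n-1)=(4+o(1))\cdot\frac{(2\ell)^{d-1}}{(d-1)!}=(A_d+o(1))\cdot\ell^{d-1}.
\]
Since $m(r)=\Phi(f_1)$, this yields \eqref{asy}, and Theorem~\ref{Thm1} is proven.

\end{document}
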